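\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dfi}{\par\medskip\refstepcounter{thm}\noindent
  {\bf Definition \thethm\quad}}
\newcommand{\rem}{\par\medskip\refstepcounter{thm}\noindent
  {\bf Remark \thethm\quad}}
\newcommand{\cst}{\par\medskip\refstepcounter{thm}\noindent
  {\bf Construction \thethm\quad}}
\newcommand{\Dok}{\par\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ai}{\operatorname{a-ind}}
\newcommand{\ti}{\operatorname{t-ind}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
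\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\supp}{\operatorname{supp}}

\title{Rotation, the diagonal class,\\ and the equivariant $C^*$-index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Troitsky's index theorem for elliptic operators
over a $C^*$-algebra, in which a compact Lie group acts both on the
manifold and on the algebra. The proof consists of an index computation
for one operator with complex coefficients and an explicit homotopy of
symbols. It also yields the Thom isomorphism needed to define the
topological index, and the equivariant theorem for families on a product.
\end{abstract}

\tableofcontents

\section{Introduction}

Mishchenko and Fomenko \cite{MF} proved a rational index theorem for
elliptic operators over a $C^*$-algebra $A$. Troitsky obtained the
integral and equivariant forms, and in \cite{Tro} allowed a compact Lie
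group $G$ to act on $A$ as well as on the closed manifold $X$. The main
theorem of \cite{Tro} says that the analytical and topological indices
agree as maps $K_G(TX;A)\to K^G(A)$. We prove it here in the same
generality (Theorem~\ref{main}).

The proof in \cite{Tro} follows the axiomatic method of Atiyah and Singer
\cite{AS1}. It carries the operator from $X$ to a Euclidean space, which
requires a multiplicativity theorem for operators on fibre bundles. The
shorter approaches to index theorems use asymptotic morphisms
\cite{Hig,Trout}, deformation groupoids \cite[II.5]{Con}, \cite{DLN}, or
the Kasparov product \cite{CS,Kas16}. In the first two one constructs
a new index map, identifies it with the index of operators, and then proves
its compatibility with a Thom isomorphism. In the third one needs the
product and has to compute it.

We leave the operator on $X$ and use the Euclidean space only as a space
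of parameters. Let $\iota:X\to V$ be an embedding in a representation,
and let $\la_W$ be the Bott class of $W=TV$. For $a\in K_G(TX;A)$, regard
$\la_W\times a$ as a family of symbols on $X$ parametrized by $W$. Its
index is $\la_W\times\ai a$. A rotation deforms this family into a product
of two factors. One is the Gysin image $\iota_!a$, which depends only on the
parameter. The other is a class $\delta$ concentrated on the diagonal
of $X\times X$, which has index $1$. Hence
$\la_W\times\ai a=\iota_!a$, and this is the theorem.

None of the machinery listed above is needed. In place of multiplicativity
we use only the fact that the index commutes with tensoring by a module.
There is one estimate (Lemma~\ref{model}), and it involves neither $A$ nor
$X$. We assume the standard facts (K1)--(K3), (P) and (F) below, which
are needed already to define the two indices. We do not assume the
classical index theorem, Bott periodicity, or any result proved in
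\cite{Tro}.

The ingredients have a history. The rotation trick and the proof of
Theorem~\ref{thom} are due to Atiyah \cite{At}. The closest earlier work is
Kasparov's Poincar\'e duality \cite[\S4]{Kas88}, \cite{Kas16}, which also
uses a Bott element near the diagonal and a rotation. Our
Proposition~\ref{diag} is the counterpart, in ordinary $K$-theory, of his
formula for the product of the local dual Dirac element with the Dirac
element. Emerson and Meyer \cite{EM} point out that such dualities contain
index theorems. Lemma~\ref{model} is a form of the normalization axiom of
\cite{AS1}. The use of the harmonic oscillator for this purpose is
classical \cite[Ch.~19]{Hor}, and the comparison of two operators through
their anticommutator is modelled on \cite{CS,Kuc}. Our contribution is the
direct deduction of the theorem from the index of $\delta$
(Section~\ref{sec:proof}), together with an elementary computation of this
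index.

\section{$K$-theory of $GGA$-bundles}

Throughout, $G$ is a compact Lie group acting continuously on a unital
$C^*$-algebra $A$. Spaces are locally compact paracompact $G$-spaces, and
maps between them are equivariant. As in \cite{Tro}, a {\em $GGA$-module}
is a right $A$-module with an action of $G$ such that $g(ea)=g(e)g(a)$. A
{\em $GGA$-bundle} is a $G$-bundle of finitely generated projective
$A$-modules with the same rule. Such bundles will carry invariant Hermitian
metrics. Put
\[
K_G(Z;A)=K_0^G(C_0(Z)\ot A),\qquad K^G(A)=K_G(pt;A),\qquad
K_G(Z)=K_G(Z;\C).
\]

A {\em cycle} on $Z$ is a graded $GGA$-bundle $E^0\oplus E^1$ with an
invariant odd self-adjoint endomorphism or, equivalently, an invariant
morphism $E^0\to E^1$. Its {\em support} is the set where this morphism is
not invertible. We use the following elementary facts; see
\cite{Seg}, \cite[Ch.~II]{Kar} and \cite[Ch.~2]{Phi}.

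\begin{description}
\item[(K1)] The elements of $K_G(Z;A)$ are represented by cycles with
compact support. For compact $Z$ the class of a cycle is $[E^0]-[E^1]$.
The two ends of a compactly supported cycle on $Z\times[0,1]$ have the same
class.

\item[(K2)] A proper map $f$ induces a pull-back $f^*$, and an open
embedding $j$ induces an extension $j_*$. Both are pull-backs by pointed
maps of one-point compactifications. If a cycle has compact support inside
an open set, its class is the extension of the class of its restriction.
Extension identifies $K_G(Y\times Z;A)$ with the kernel of the restriction
$K_G(Y^+\times Z;A)\to K_G(\{\infty\}\times Z;A)$.

\item[(K3)] Two cycles $s,s'$ on $Z$, at least one of them with complex
coefficients, have a product $ss'=s\widehat\ot1+1\widehat\ot s'$. Its
support lies in $\supp s\cap\supp s'$. This product is associative and
commutative up to isomorphism. It induces the external product $\times$,
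which is compatible with pull-backs and extensions.
\end{description}

We write $a(p)$ for the pull-back of a cycle $a$ by a map $p$, proper or
not.

\dfi For a vector $z$ in a Hermitian space $F$, let
$c(z)=z\wedge{}+(z\wedge{})^*$ act on $\La F=\La^{\rm ev}F\oplus\La^{\rm
odd}F$. Then
\begin{equation}\label{cliff}
c(z)c(z')+c(z')c(z)=2\operatorname{Re}\langle z,z'\rangle .
\end{equation}
If $z$ is an invariant section of a Hermitian $G$-bundle $F$, we denote the
cycle $(\La F,c(z))$ by $\la(z)$. Its support is the zero set of $z$, and
$\la(z\oplus z')=\la(z)\la(z')$. For a unitary representation $W$, the
tautological section gives the {\em Bott class} $\la_W\in K_G(W)$.

\section{Analytical index}

Let $X$ be a closed Riemannian $G$-manifold. We identify $T^*X$ with $TX$
and write $BX$, $SX$ for the unit ball and sphere bundles. In this section
$B$ is any unital $C^*$-algebra with a continuous action of $G$. The
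definition of the index rests on two standard facts.

\begin{description}
\item[(P)] (\cite[\S5]{AS1}, \cite[\S1]{AS4}.) Let $\Psi$ be the norm
closure of the classical scalar pseudodifferential operators of order $0$
on $L^2(X)$. The principal symbol gives an exact sequence
$0\to{\cal K}\to\Psi\to C(SX)\to0$. The action of $G$ on $\Psi$ is
continuous, and smooth families of such operators are norm continuous.

\item[(F)] (\cite{MF}, \cite[\S6]{Kas80}.) Let $P$ be an invariant
adjointable operator between countably generated Hilbert $GGB$-modules
which is invertible modulo compact operators. After an invertible operator
is added to it, $P$ splits as the direct sum (not necessarily orthogonal)
of an invertible operator and a map $N_0\to N_1$ of finitely generated
projective $GGB$-modules. The element $\ind P=[N_0]-[N_1]\in K^G(B)$ is
well defined and additive. It does not change under compact perturbations
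or norm continuous homotopies.
\end{description}

\cst Write two $GGB$-bundles $E^0,E^1$ over $X$ as the ranges of invariant
projections $q_0,q_1\in C(X)\ot\End L\ot B$, where $L$ is a
finite-dimensional representation. An {\em operator over $B$} is an element
of
\[
q_1(\Psi\ot\End L\ot B)q_0 ,
\]
acting from $L^2(X;E^0)$ to $L^2(X;E^1)$. Since $C(SX)$ is nuclear, the
sequence in (P) stays exact after tensoring. So an invariant isomorphism
$\sigma:E^0\to E^1$ over $SX$ is the symbol of an operator $P$, unique
modulo compact operators, and by averaging we may take $P$ invariant. A
lift of $\sigma^{-1}$ inverts $P$ modulo compact operators. By (F),
$\ind P$ is additive, depends only on the homotopy class of $\sigma$, and
vanishes if $\sigma$ comes from an isomorphism over $X$. These are the
relations defining $K_G(BX,SX;B)=K_G(TX;B)$. We obtain the {\em analytical
index}
\[
\ai:K_G(TX;B)\to K^G(B).
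\]

\rem This is the homomorphism considered in \cite{MF,Tro}. Indeed, a smooth
$B$-valued symbol is a $C^\infty$-limit of finite sums of scalar symbols
multiplied by elements of $B$. So the operators of order $0$ used there are
operators over $B$ in our sense. Any other order is reduced to $0$ by
composing with an invertible operator whose symbol is a power of $|\xi|$.

\begin{lem}\label{param}
There are homomorphisms $I_Y:K_G(Y\times TX;A)\to K_G(Y;A)$, defined for
all spaces $Y$ and equal to the analytical index over $C(Y)\ot A$ for
compact $Y$, with the following properties.

{\rm(a)} They commute with pull-backs by proper maps $Y'\to Y$ and with
extensions from open subsets of $Y$.

{\rm(b)} If $b$ is a class on $Y$ and $b'$ is a class on $Z\times TX$, one
with coefficients in $A$ and the other with coefficients in $\C$, then
\[
I_{Y\times Z}(b\times b')=b\times I_Z(b').
\]
\end{lem}

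\Dok Let $M$ be a finitely generated projective Hilbert $GGB'$-module with
an equivariant unital $*$-homomorphism $B\to\End_{B'}M$. If $P$ is an
operator over $B$ with symbol $\sigma$, then $P\ot_B1_M$ is an operator
over $B'$ with symbol $\sigma\ot_B1_M$. Tensoring the splitting in (F) with
$M$, we see that $\ai$ commutes with $\ot_BM$.

For compact spaces this proves both assertions. For pull-backs take
$B=C(Y)\ot A$ and $M=B'=C(Y')\ot A$. For (b), let $b$ and $b'$ have
coefficients in $A_1$ and $A_2$, respectively. We may assume that $b$ is
the class of a bundle $E$, and take
\[
B=C(Z)\ot A_2,\qquad B'=C(Y)\ot A_1\ot B,\qquad M=\Gamma(E)\ot B.
\]

For general $Y$, the map $I_{Y^+}$ commutes with restriction to $\infty$,
so by (K2) it induces a map $I_Y$. These maps commute with pointed maps of
compactifications, which gives (a). Finally, (b) follows from the compact
case, because extension from $Y\times Z$ to $Y^+\times Z^+$ is injective by
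(K2). \qed

\section{The diagonal class}

We start with an operator on $L^2(\R^m;\La\C^m)$. Let $u$ be the variable
in $\R^m$ and $\theta$ the dual variable. The operator $D=d+d^*$ has symbol
$c(i\theta)$. Fix a real radial function $\chi\in C_c^\infty(\R^m)$ with
$\chi(0)=1$, and put
\[
f(u)=u(1+|u|^2)^{-1/2},\qquad S=D(1+D^2)^{-1/2},\qquad
Q=c(f)+\chi S\chi .
\]
The operator $Q$ is bounded, odd, self-adjoint and $O(m)$-invariant. Its
principal symbol is $c(f(u)+i\chi(u)^2\theta/|\theta|)$. For an odd
operator, the superscripts $+$ and $-$ denote its restrictions to the even
and odd subspaces.

\begin{lem}\label{model}
The operator $Q$ is Fredholm, and $\ind Q^+=1\in R(O(m))$.
\end{lem}

\Dok By (\ref{cliff}), $Q^2-(|f|^2+\chi^4)$ is a pseudodifferential
operator of order $-1$ with compactly supported kernel, so it is compact.
The function $|f|^2+\chi^4$ is bounded away from zero. Hence $Q$ is
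Fredholm.

We compare $Q$ with $H=c(u)+D$. On $k$-forms
\[
H^2=-\sum_l\partial_l^2+|u|^2-m+2k .
\]
By the Hermite expansion, $H$ is essentially self-adjoint on the Schwartz
space, has compact resolvent, and its kernel is spanned by the invariant
$0$-form $e^{-|u|^2/2}$. Let $\cal D$ be its domain, with the graph norm.
Then $H:{\cal D}\to L^2$ is Fredholm and $\ind H^+=1\in R(O(m))$.

On the Schwartz space, $QH+HQ$ is the sum of four anticommutators:
\begin{itemize}
\item $\{c(f),c(u)\}=2\langle f(u),u\rangle\ge0$;
\item $\{c(f),D\}$ is bounded, since $c(f)$ anticommutes with $c(i\theta)$
by (\ref{cliff}) and $df$ is bounded;
\item $\{\chi S\chi,c(u)\}$ is bounded, since $\chi$ has compact support;
\item $\{\chi S\chi,D\}=2\chi DS\chi+[D,\chi]S\chi-\chi S[D,\chi]$, where
the first term is nonnegative and the other two are bounded.
\end{itemize}
So for a large constant $C$ we have
\[
\operatorname{Re}\langle(QH+C)v,v\rangle\ge\|v\|^2
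\]
for all Schwartz forms $v$, and by continuity for all $v\in\cal D$. Thus
$QH+C:{\cal D}\to L^2$ is injective. It is a compact perturbation of $QH$,
which has numerical index $0$ because $Q$ and $H$ are self-adjoint.
Therefore $QH+C$ is invertible. Restricting it to even forms, we get
\[
0=\ind(Q^-H^+)=\ind H^+-\ind Q^+\quad\hbox{in }R(O(m)).
\]
\qed

From now on $X$ is embedded in a finite-dimensional orthogonal
representation $V$ of $G$, which is always possible \cite{Pal}, and has the
induced metric. Treating components of different dimensions separately, we
assume that $\dim X=m$. Put $W=TV=V\ot\C$, and regard $TX$ as the set of
points $x+i\xi\in W$ with $x\in X$ and $\xi$ tangent to $X$ at $x$. Let
$V=T_y\oplus N_y$ be the decomposition into the tangent and normal spaces
at $y\in X$.

\cst Near each of its points $y$, the manifold $X$ is a graph over $T_y$.
So for small $\e>0$ there are charts
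\[
\phi_y(u)=y+u+h_y(u),\qquad u\in T_y,\quad |u|<\e,
\]
where $h_y(u)\in N_y$, $h_y(0)=0$ and $dh_y(0)=0$. They are smooth and
equivariant in $(y,u)$. The corresponding charts of $TX$ are
\[
\psi_y(u,\zeta)=\phi_y(u)+i\,d\phi_y(u)\zeta,\qquad \zeta\in T_y .
\]
The points $(y,\psi_y(u,\zeta))$ form an open set
$\Delta\subset X\times TX$. On $\Delta$ we have the section
$u+i\zeta\in T_y\ot\C$, whose zero set is a copy of $X$. The {\em diagonal
class}
\[
\delta\in K_G(X\times TX)
\]
is the extension of the class of $\la(u+i\zeta)$ from $\Delta$.

\begin{prop}\label{diag}
$I_X(\delta)=1\in K_G(X)$.
\end{prop}

\Dok Choose $\chi$ with support in the ball $O=\{|u|<\e/2\}$. Since $Q$ is
$O(m)$-invariant, it is defined on each Euclidean space $T_y$. We insert it
into $X$ by means of $\phi_y$.

Let $E^0$ be the bundle on $X\times X$ with fibre $\La^{\rm ev}(T_y\ot\C)$
at $(y,x)$. Define $E^1$ to be $\La^{\rm odd}(T_y\ot\C)$ on the set
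$\{x=\phi_y(u)\}$ and $E^0$ on the set $\{x\ne y\}$, glued by the
isomorphism $c(f(u))$ on their intersection. There is a morphism
$\kappa:E^0\to E^1$ equal to $c(f(u))$ on the first set and to the identity
on the second. Put
\[
P_y=\kappa+(\phi_y)_*(\chi S\chi)^+ :\ L^2(X;E^0_y)\to L^2(X;E^1_y).
\]
This is a smooth invariant elliptic family. By (P) it is an operator $P$
over $C(X)$.

The symbol of $P$ is invertible on the whole complement of $\Delta$. On
$\Delta$ it is represented by the cycle
\[
\la\bigl(f(u)+i\chi(u)^2\theta/\max(1,|\theta|)\bigr),\qquad
\theta=d\phi_y(u)^*d\phi_y(u)\zeta .
\]
The real part of this section is a positive multiple of $u$. Where $u=0$,
its imaginary part is a positive multiple of $\zeta$. So the linear
homotopy to $u+i\zeta$ does not change the zero set, and the symbol class
of $P$ is $\delta$.

Split the $L^2$-sections into those supported in $\phi_y(O)$ and those
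supported in its complement. The operator $P$ respects this splitting. On
the second summand it is multiplication by $\kappa$, which is invertible.
On the first it is the family associated to the orthonormal frame bundle
$\rm Fr$ of $X$ and the restriction of $Q^+$ to $L^2(O)$. This restriction
has the same kernel and cokernel as $Q^+$, because outside $O$ the operator
$Q^+$ is the invertible multiplication by $c(f)$. It is the
$O(m)$-invariant direct sum of an isomorphism and the zero map
$\Ker Q^+\to\Coker Q^+$. By (F) and Lemma~\ref{model},
\[
\ind P=[{\rm Fr}\times_{O(m)}\Ker Q^+]-[{\rm Fr}\times_{O(m)}\Coker Q^+]=1 .
\]
\qed

\section{The Thom isomorphism}

The topological index requires only the following case of the Thom
isomorphism.

\begin{thm}\label{thom}
Let $V$ be a finite-dimensional orthogonal representation of $G$ and
$W=V\ot\C$. Then
\[
\varphi:K^G(A)\to K_G(W;A),\qquad \varphi(b)=\la_W\times b,
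\]
is an isomorphism.
\end{thm}

\Dok Apply the preceding section to the unit sphere $X\subset V\oplus\R$.
The point $y=(0,1)$ is fixed by $G$, and $T_y=V$. The formula
\[
e(u+i\zeta)=\psi_y\bigl(\e u/(1+|u|),\zeta\bigr)
\]
defines an open embedding $e:W\to TX$. By a linear homotopy, $e_*\la_W$ is
the restriction of $\delta$ to $\{y\}\times TX$. Put
\[
\alpha_Y=I_Y\circ(1\times e)_*:K_G(Y\times W;A)\to K_G(Y;A),\qquad
\alpha=\alpha_{pt}.
\]
Proposition~\ref{diag} and Lemma~\ref{param}(a) give $\alpha(\la_W)=1$.
Then Lemma~\ref{param}(b) gives $\alpha_Y(b\times\la_W)=b$ for every
$b\in K_G(Y;A)$. In particular $\alpha\varphi={\rm Id}$.

The transposition of the summands of $W\oplus W$ is joined to the identity
by a path in $U(2)$, which commutes with $G$. Hence
$b\times\la_W=\la_W\times b$ for $b\in K_G(W;A)$, and
\[
b=\alpha_W(b\times\la_W)=\alpha_W(\la_W\times b)=\la_W\times\alpha(b)
 =\varphi\alpha(b).
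\]
\qed

We return to an arbitrary embedding $\iota:X\to V$. For small $\e$, the set
\[
U=\{z\in W:\ {\rm dist}(\operatorname{Re}z,X)<\e\}
\]
is a tubular neighbourhood of $TX$. Its points are written uniquely as
\begin{equation}\label{coord}
z=(y+n)+i(\eta+\nu),\qquad y\in X,\quad \eta\in T_y,\quad n,\nu\in N_y,
\quad |n|<\e .
\end{equation}
Let $j:U\to W$ be the inclusion.

\dfi Let $a$ be a compactly supported cycle on $TX$, and let
$\tau(a)\in K_G(U;A)$ be the class of $a(y+i\eta)\,\la(n+i\nu)$. The {\em
Gysin homomorphism} and the {\em topological index} are
\[
\iota_!a=j_*\tau(a)\in K_G(W;A),\qquad
\ti a=\varphi^{-1}(\iota_!a)\in K^G(A).
\]

\rem In \cite{AS1,Tro} the coordinates on $U$ come from the differential of
a tubular neighbourhood map of $X$. Compared with (\ref{coord}), they have
the same $y$ and a positive multiple of $n$. On the set $n=0$ they have the
same $\eta$ and a positive multiple of $\nu$. The linear homotopy between
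the two systems does not move the support of the cycle, so the definitions
agree.

\section{Proof of the index theorem}\label{sec:proof}

Let $\gamma:U\to U\times X$ be the proper map $\gamma(z)=(z,y)$, with $y$
as in (\ref{coord}). The next lemma moves the class $a$ from $TX$ to the
space of parameters.

\begin{lem}\label{rot}
For $a\in K_G(TX;A)$ we have, in $K_G(W\times TX;A)$,
\[
\la_W\times a=(j\times1)_*(\gamma\times1)^*(\tau(a)\times\delta).
\]
\end{lem}

\Dok Represent $a$ by a compactly supported cycle, and denote the points of
$W\times TX$ by $(z,p)$. Since $TX\subset W$, we can form the homotopy
\[
\la(z-tp)\,a(p),\qquad 0\le t\le1 .
\]
Its support lies in the compact set $\{z=tp,\ p\in\supp a\}$. So
$\la_W\times a$ is the class of $\la(z-p)\,a(p)$. This cycle is supported
in the open set
\[
\Omega=\{(z,p):\ z\in U,\ (y,p)\in\Delta\},
\]
and by (K2) it is enough to work on $\Omega$.

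On $\Omega$ we write $z$ as in (\ref{coord}) and $p=\psi_y(u,\zeta)$. Put
$r=h_y(u)+i\,dh_y(u)\zeta$. This vector lies in $N_y\ot\C$ and vanishes
when $u=0$. The components of $z-p$ in $T_y\ot\C$ and $N_y\ot\C$ are
\[
-u+i(\eta-\zeta)\qquad\hbox{and}\qquad n+i\nu-r .
\]
Hence $\la(z-p)\,a(p)$ is the value at $s=1$ of the homotopy
\begin{equation}\label{homot}
\la\bigl(-u+i(s\eta-\zeta)\bigr)\ \la(n+i\nu-sr)\
a\bigl(\psi_y(su,\,(1-s)\eta+s\zeta)\bigr),
\end{equation}
where $0\le s\le1$. Consider a point of its support. The first factor gives
$u=0$ and $\zeta=s\eta$. Then $r=0$, and the second factor gives $n=\nu=0$.
The third gives
\[
y+i(1-s+s^2)\eta\in\supp a .
\]
Since $1-s+s^2\ge3/4$, the support is compact in $\Omega\times[0,1]$.

At $s=0$ the cycle (\ref{homot}) equals
\[
\la(-u-i\zeta)\ \la(n+i\nu)\ a(y+i\eta).
\]
Multiplying the argument of the first factor by $e^{\pi it}$, $0\le t\le1$,
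we replace it by $u+i\zeta$ without moving the support. By the definitions
of $\tau(a)$ and $\delta$, the extension of the resulting class from
$\Omega$ to $U\times TX$ is $(\gamma\times1)^*(\tau(a)\times\delta)$. \qed

\begin{thm}\label{main}
Let a compact Lie group $G$ act smoothly on a closed manifold $X$ and
continuously on a unital $C^*$-algebra $A$. Then
\[
\ai=\ti:\ K_G(TX;A)\to K^G(A).
\]
\end{thm}

\Dok For $a\in K_G(TX;A)$ we have
\begin{align*}
\varphi(\ai a)&=I_W(\la_W\times a)
   &&\hbox{by Lemma~\ref{param}(b)}\\
 &=j_*\gamma^*I_{U\times X}(\tau(a)\times\delta)
   &&\hbox{by Lemmas~\ref{rot} and \ref{param}(a)}\\
 &=j_*\gamma^*(\tau(a)\times I_X(\delta))
   &&\hbox{by Lemma~\ref{param}(b)}\\
 &=j_*\gamma^*(\tau(a)\times1)
   &&\hbox{by Proposition~\ref{diag}}\\
 &=j_*\tau(a)=\iota_!a .
\end{align*}
Now apply $\varphi^{-1}$, which exists by Theorem~\ref{thom}. \qed

In particular, the topological index does not depend on the embedding.

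\section{Families and algebras}

Let $Y$ be a compact $G$-space. Operators over $C(Y)$ are norm continuous
families $\{P_t\}_{t\in Y}$ of operators on $X$. For an invariant elliptic
family, the modules $N_0,N_1$ in (F) are the modules of sections of
$G$-vector bundles over $Y$, and their difference is the usual index of the
family. Theorem~\ref{main} for the algebra $C(Y)$ therefore gives the
application made in \cite{Tro}.

\begin{cor}
Let $\{P_t\}$ be an invariant continuous family of elliptic operators on
the fibres of $Y\times X\to Y$, with symbol class
$\sigma\in K_G(Y\times TX)$. Then
\[
\ind\{P_t\}=\varphi^{-1}(\iota_!\sigma)\in K_G(Y).\eqno\Box
\]
\end{cor}

With $C(Y)\ot A$ in place of $C(Y)$, the same formula holds in $K_G(Y;A)$
for families of operators over $A$.

\end{document}
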